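# The Fundamental Limit of Covert Communication with Variable-Length Feedback Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study covert communication over a discrete memoryless channel when the code may use feedback and stop at a random time. Covertness means that the warden's observations are within Kullback–Leibler divergence $\delta$ of those produced by silence. For block codes of length $N$, Wang, Wornell, and Zheng (2016) and Bloch (2016) show that about $L\sqrt{\delta N}$ nats can be sent, where $L$ is an explicit constant. We determine the corresponding limit under an average decoding time $N$ and an error probability $\epsilon$. As $\delta\to0$, it is asymptotic to
$$\frac32\,L\,(1-\epsilon)^{-3/2}\sqrt{\delta\Big(N-\frac1{D_0}\log\frac1\epsilon\Big)},$$
where $D_0$ is the largest divergence from the receiver's output law under silence to its output law under another input. Thus, variable-length coding multiplies the covert capacity by exactly $\frac32$. With feedback, the error probability decays exponentially in $N$ rather than in $\sqrt N$, and the reliability function is a parabola. For fixed $\delta$, vanishing error probability, and independent noises, the factor $\frac32$ is replaced by a channel-independent function of $\delta$. We also show that the decoding time of every capacity-achieving sequence has a triangular limit law. Finally, we determine the covert reliability function of fixed-length feedback codes over the binary symmetric channel.

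## I. Introduction

In covert communication, a transmitter sends a message while a warden tries to decide whether anything is being sent. A variable-length feedback (VLF) code lets the transmitter react to the receiver's past outputs and lets the receiver choose when to decode. Without a warden, the capacity and the reliability function of VLF codes are classical. This paper determines both under a covertness constraint.

Bash *et al.* [1] and Che *et al.* [2] establish the square-root law, by which only order $\sqrt N$ nats can be sent covertly in $N$ channel uses. For a discrete memoryless channel (DMC) with a Kullback–Leibler (KL) covertness budget $\delta$ and a sufficiently long secret key, Wang *et al.* [3] and Bloch [4] show that the largest codebook size with vanishing error probability satisfies
$$\log M=(L+o(1))\sqrt{\delta N}.\tag{1}$$
The constant $L$, given in (5), is the covert capacity. Second-order refinements appear in [5], [6]. Tahmasbi *et al.* [7] bound the error exponent of covert block codes, for which $\log\frac1\epsilon$ is normalized by $\sqrt{\delta N}$. Bouette *et al.* [8] use silent codewords to show that the strong converse fails for the Gaussian channel under the average error criterion.

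Without a covertness constraint, Burnashev [9] proves that the reliability function of VLF codes is
$$E(R)=C_1\Big(1-\frac RC\Big),\tag{2}$$
where $C$ is the capacity and $C_1$ is the largest divergence between two conditional output laws. Yamamoto and Itoh [10] attain (2) by following each tentative decision with a confirmation test, and Berlin *et al.* [11] give a converse with the same two-part structure. Polyanskiy *et al.* [12] show that the $\epsilon$-capacity is $\frac C{1-\epsilon}$. In particular, variable-length coding does not increase the capacity at vanishing error probability.

The closest earlier results are of two kinds. Nakiboğlu and Gallager [13] extend (2) to an average cost constraint. They use the fact that the reject signal is sent so rarely that its cost is negligible. Their budget is additive and linear in $N$. A covertness budget is instead bounded and locally quadratic, and it applies to the output law averaged over the key. Bash *et al.* [14] and Wang *et al.* [15] let the transmitter choose one of many slots in secret, and they measure the throughput relative to the length of a single slot. If the waiting time is counted in a fixed blocklength, then (1) still applies. Random stopping has also been studied in covert hypothesis testing [16].

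These results do not determine whether random stopping increases the covert capacity, or what replaces (2) under a covertness constraint. We are not aware of an earlier answer to either question.

### A. Main Contributions

Our main result is a single formula that covers constant, slowly vanishing, and exponentially small error probabilities. As $\delta\to0$, which is the limit in which the covert capacity is defined in [3], we prove
$$\log M^*(N,\epsilon,\delta)=\Big(\frac32+o(1)\Big)\frac{L}{(1-\epsilon)^{3/2}}\sqrt{\delta\Big(N-\frac1{D_0}\log\frac1\epsilon\Big)}.\tag{3}$$
Hence, the variable-length covert capacity is $\frac32L$. At throughput $R\sqrt{\delta N}$, the optimal exponent per channel use is $D_0\big(1-\frac{4R^2}{9L^2}\big)$.

The converse has two parts. The first bounds the probability of a correct decision by each time $t$ in terms of the covertness budget spent up to $t$. Summing these bounds over $t$ and applying the Cauchy–Schwarz inequality gives the factor $\frac32$. The second part shows that the posterior log-odds of the true message grow at rate at most $D_0$, because the transmitter must almost always be silent. The matching code sends one burst in a secret slot whose position has a triangular law. It then confirms a correct tentative decision by staying silent.

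We prove three complementary results. The first gives the limit for every fixed $\delta$, with $\frac32$ replaced by the value of an optimization problem for Brownian motion. The second shows that the triangular law and the burst are necessary. The third shows that feedback makes the error probability exponentially small in $N$ even for fixed-length codes, and it gives the exact exponent for the binary symmetric channel (BSC).

### B. Paper Organization

Sections II and III give the notation and the code model. Section IV states the results. Section V proves the inequalities behind the converses, and Sections VI–IX prove the theorems. Section X concludes the paper. The appendices contain the code construction and its analysis.

## II. Notation and Definitions

Logarithms are natural, $[M]=\{1,\dots,M\}$, and $x^+=\max\{x,0\}$. The binary entropy is $h_{\rm b}$, and $\mathbb E[X;\mathcal E]=\mathbb E[X1_{\mathcal E}]$. The symbol $K$ denotes a finite constant that depends only on the channel and may change from line to line. We repeatedly use the data-processing bound
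$$D(P\|Q)\ge P(\mathcal E)\log\frac1{Q(\mathcal E)}-\log2.\tag{4}$$

Let $P_{YZ|X}$ be a DMC with finite alphabets. Under input $x$, the receiver's output $Y$ has law $P_x$, and the warden's output $Z$ has law $Q_x$. The input $0$ represents silence. We make the usual assumptions for the square-root law.

1. $P_0$ and $Q_0$ have full support.
2. $Q_0$ is not a mixture of $\{Q_x:x\ne0\}$.
3. $P_x\neq P_0$ for some $x$.

Let $d(x)=D(P_x\|P_0)$. For a distribution $p$ on the nonzero inputs, write $d(p)=\sum_xp(x)d(x)$, $Q_p=\sum_xp(x)Q_x$, and $\chi(p)=\sum_z(Q_p(z)-Q_0(z))^2/Q_0(z)$. Define
$$L=\max_p\frac{\sqrt2\,d(p)}{\sqrt{\chi(p)}},\qquad D_0=\max_xD(P_0\|P_x)\in(0,\infty].\tag{5}$$
Let $p^*$ and $x^*$ attain these maxima, and put $\chi^*=\chi(p^*)$. For $u\ge-1$, we have $|(1+u)\log(1+u)-u-u^2/2|\le|u|^3/2$. Therefore, uniformly in $p$ and $\alpha\in[0,1]$,
$$D\big((1-\alpha)Q_0+\alpha Q_p\,\|\,Q_0\big)=\frac{\alpha^2\chi(p)}2\,(1+O(\alpha)).\tag{6}$$

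A *profile* is a non-negative step function $v$ on $[0,\infty)$ with finitely many steps, bounded support, and $\int v\ge1$. Its *completion time* is $c(v)=\min\{t:\int_0^tv=1\}$. A random profile $V$ always takes finitely many values. Let $B$ be a standard Brownian motion independent of $V$. Let $\Psi(a,V)$ be the divergence of the law of $(B_t+a\int_0^tV)_{t\ge0}$ from the law of $B$. Define
$$g(\delta)=\frac1{\sqrt{2\delta}}\sup\left\{\frac a{\sqrt{\mathbb E[c(V)]}}:\ a\ge0,\ \Psi(a,V)\le\delta\right\}.\tag{7}$$
By Brownian scaling, the supremum is unchanged if we require $\mathbb E[c(V)]=1$.

## III. Problem Formulation

**Definition 1.** An $(N,M,\epsilon,\delta)$ covert VLF code consists of the following.

1. A secret key $U$, known to the transmitter and the receiver. It is independent of the message $W$, which is uniform on $[M]$.
2. Encoders that produce the inputs $X_t=f_t(U,W,Y^{t-1})$, $t\ge1$.
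3. A stopping time $\tau\ge0$ of the filtration $\mathcal F_t=\sigma(U,Y^t)$, and an $\mathcal F_\tau$-measurable estimate $\widehat W$.

These objects must satisfy
$$\mathbb E[\tau]\le N,\qquad\mathbb P[\widehat W\ne W]\le\epsilon,\qquad\sup_{k\ge1}D(P_{Z^k}\|Q_0^k)\le\delta.\tag{8}$$
We write $M^*(N,\epsilon,\delta)$ for the largest admissible $M$. We write $M^*_{\rm f}(N,\epsilon,\delta)$ for the largest admissible $M$ when $\tau=N$ is deterministic.

The warden knows the code and observes its channel forever. It does not see the key or the feedback link, and it is not told $\tau$. As in [3], the key length is unrestricted. The definition does not force silence after $\tau$, but the codes for Theorems 1 and 4 are silent after $\tau$.

We write
$$N'=N-\frac1{D_0}\log\frac1{\epsilon},\tag{9}$$
with $N'=N$ when $D_0=\infty$, even if $\epsilon=0$. The asymptotic results concern sequences $\epsilon=\epsilon_N$ and $\delta=\delta_N$ satisfying
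$$\limsup_{N\to\infty}\epsilon_N<1,\qquad\liminf_{N\to\infty}\frac{N'}N>0,\qquad\delta_N=O(1),\qquad\frac{N\delta_N}{\log^2N}\to\infty.\tag{10}$$

## IV. Main Results

### A. The Fundamental Limit of Covert VLF Codes

**Theorem 1.** Suppose that (10) holds and $\delta_N\to0$. Then,
$$\log M^*(N,\epsilon_N,\delta_N)=\Big(\frac32+o(1)\Big)\frac{L\sqrt{\delta_NN'}}{(1-\epsilon_N)^{3/2}}.\tag{11}$$
The upper bound holds under (10) alone.

*Proof:* See Section VI for the converse and Appendix B for achievability.

Let $E(R)$ be the supremum of $\liminf\frac1N\log\frac1{\epsilon_N}$ over code sequences with $\liminf\frac{\log M}{\sqrt{\delta_NN}}\ge R$.

**Corollary 1.** Let $\delta_N\to0$ and $N\delta_N/\log^2N\to\infty$.

1. For every fixed $\epsilon\in(0,1)$,
$$\lim_{N\to\infty}\frac{\log M^*(N,\epsilon,\delta_N)}{\sqrt{\delta_NN}}=\frac{3L}{2(1-\epsilon)^{3/2}}.$$
2. If $D_0<\infty$, then
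$$E(R)=D_0\Big(1-\frac{4R^2}{9L^2}\Big),\qquad 0<R<\frac32L.$$
3. If $D_0=\infty$, then the throughput $\frac32L$ is achievable with zero error.

*Proof:* Substitute $\epsilon_N=\epsilon$, $\epsilon_N=e^{-EN}$ with $0<E<D_0$, and $\epsilon_N=0$ in (11), respectively. ∎

Since $\delta_N$ may vanish arbitrarily slowly, a diagonal argument gives the same values when $N\to\infty$ is taken first and $\delta\to0$ second. The limit in part 1 is attained without feedback, by a decoding time that depends only on the key (see Appendix B).

The next theorem treats a fixed covertness budget.

**Theorem 2.** Suppose that $P_{YZ|X}(y,z|x)=P_x(y)Q_x(z)$. Fix $\delta>0$, and suppose that (10) holds with $\epsilon_N\to0$. Then,
$$\log M^*(N,\epsilon_N,\delta)=(g(\delta)+o(1))\,L\sqrt{\delta N'}.\tag{12}$$
The function $g$ is non-increasing, tends to $\frac32$ as $\delta\to0$, and tends to $1$ as $\delta\to\infty$.

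*Proof:* See Section VII and Appendix B.

When $D_0<\infty$, the reliability function is therefore the parabola $D_0\big(1-\frac{R^2}{g(\delta)^2L^2}\big)$ for every $\delta$. Unlike the block-code constant in (1), the variable-length constant depends on $\delta$.

### B. Structure of Asymptotically Optimal Code Sequences

Let $A_t=\sum_{u=1}^td(X_u)$. This is the number of nonzero inputs up to time $t$, each weighted by its value to the receiver.

**Theorem 3.** Let $\delta_N\to0$, $N\delta_N\to\infty$, and $\epsilon_N\to\epsilon\in[0,1)$. Consider $(N,M,\epsilon_N,\delta_N)$ covert VLF codes with
$$\frac{\log M}{\sqrt{\delta_NN}}\to\frac{3L}{2(1-\epsilon)^{3/2}}.$$
For $x\in(0,1)$, let $t_x=\lfloor3xN/(1-\epsilon)\rfloor$.

*(a) Triangular decoding time.* We have $\mathbb P[\widehat W\ne W]\to\epsilon$, $\mathbb E[\tau;\widehat W\ne W]=o(N)$, and
$$\mathbb P[\tau\le t_x\mid\widehat W=W]\to2x-x^2.$$

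*(b) Burst transmission.* We have $\mathbb E[A_{t_x};\tau>t_x]=o(\log M)$.

*Proof:* See Section VIII.

Part (b) says that an optimal code does not send its message gradually. If decoding has not occurred by time $t_x$, then only a vanishing fraction of the required signal has been sent.

### C. Fixed-Length Feedback Codes over the BSC

Feedback does not increase the constant in (1) for fixed-length codes, as (14) and (15) below show. It does change the order of the error exponent.

**Theorem 4.** Let the input alphabet be $\{0,1\}$, and let the receiver's channel be a BSC with crossover probability $q\in(0,\frac12)$. Define
$$E_{\rm B}=-\log\big(q^{1/3}(1-q)^{2/3}+q^{2/3}(1-q)^{1/3}\big).$$
If $\delta_N=O(1)$, $N\delta_N/\log^2N\to\infty$, and $0<E<E_{\rm B}$, then
$$\log M^*_{\rm f}(N,e^{-EN},\delta_N)=(L+o(1))\sqrt{\delta_NN\Big(1-\frac E{E_{\rm B}}\Big)}.$$

*Proof:* See Section IX.

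Equivalently, the fixed-length reliability function is $E_{\rm B}(1-R^2/L^2)$. The constant $E_{\rm B}$ is Berlekamp's zero-rate feedback exponent [19].

## V. Supporting Results for the Converse

Fix an $(N,M,\epsilon,\delta)$ covert VLF code with $M\ge2$. Define
$$\Delta_t=D(P_{Z_t}\|Q_0),\qquad\Gamma(t)=L\sum_{u=1}^t\sqrt{\Delta_u}.$$
The first lemma is the single-letter step of the block converses in [3], [4], applied at each time separately.

**Lemma 1.** We have $\sum_t\Delta_t\le\delta$. For every $t\ge0$,
$$\sum_{u=1}^t\mathbb P[X_u\ne0]\le K\sqrt{\delta t},\tag{13}$$
$$\mathbb E[A_t]\le\Gamma(t)+K\delta\le L\sqrt{\delta t}+K\delta.\tag{14}$$

*Proof:* The divergence from a product law is at least the sum of the marginal divergences. This gives the first claim.

Let $\alpha=\mathbb P[X_u\neq0]$. If $\alpha>0$, let $p$ be the law of $X_u$ given $X_u\ne0$, so that $P_{Z_u}=(1-\alpha)Q_0+\alpha Q_p$. By the second channel assumption, $\|Q_p-Q_0\|_1$ is bounded away from zero. Pinsker's inequality therefore gives $\alpha\le K\sqrt{\Delta_u}$.

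For $\alpha$ below a channel-dependent constant, (5) and (6) give
$$\mathbb E[d(X_u)]=\alpha\,d(p)\le L\sqrt{\alpha^2\chi(p)/2}\le L\sqrt{\Delta_u}\,(1+K\alpha)\le L\sqrt{\Delta_u}+K\Delta_u.$$
For larger $\alpha$, the divergence $\Delta_u$ is bounded away from zero, so the final bound holds after enlarging $K$. Summing over $u$ and applying the Cauchy–Schwarz inequality proves (13) and (14). ∎

The next lemma shows that a correct decision requires $A_t$ to reach about $\log M$. The comparison with the output law under the free input is the one used for the capacity per unit cost [23].

**Lemma 2.** Let $\sigma$ be a stopping time, let $\widetilde W$ be an $\mathcal F_\sigma$-measurable estimate, and let $\mathcal E_t=\{\sigma\le t,\widetilde W=W\}$. Then,
$$\mathbb P[\mathcal E_t]\log M\le\mathbb E[A_t]+\log2,\qquad I(W;Y^t\mid U)\le\mathbb E[A_t],\tag{15}$$
$$\mathbb E\big[(\log M-A_t)^+;\mathcal E_t\big]\le1+K(\delta t)^{1/4}.\tag{16}$$

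*Proof:* Let $\widetilde{\mathbb P}$ keep the law of $(U,W)$ and generate the $Y_u$ independently from $P_0$. On $(U,W,Y^t)$, the log-likelihood ratio of $\mathbb P$ to $\widetilde{\mathbb P}$ is
$$S_t=\sum_{u=1}^t\log\frac{P_{X_u}(Y_u)}{P_0(Y_u)}.$$
Under $\mathbb P$, the process $S_t-A_t$ is a martingale, so the divergence between the two laws is $\mathbb E[A_t]$. Under $\widetilde{\mathbb P}$, the message is independent of $(U,Y^t)$. Hence, this divergence is at least $I(W;Y^t\mid U)$, and $\widetilde{\mathbb P}[\mathcal E_t]\le1/M$. Together with (4), these facts prove (15).

Since $y^+\le e^y$,
$$\mathbb E[(\log M-S_t)^+;\mathcal E_t]\le M\,\mathbb E[e^{-S_t};\mathcal E_t]\le M\,\widetilde{\mathbb P}[\mathcal E_t]\le1.$$
The increments of $S_t-A_t$ are bounded and vanish when the input is $0$. By (13), $\mathbb E[(S_t-A_t)^2]\le K\sqrt{\delta t}$. This proves (16). ∎

We now combine the bounds for all times into a bound that depends only on the mean of $\sigma$.

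**Lemma 3.** In the setting of Lemma 2, let $s=\mathbb P[\widetilde W=W]>0$ and $\mathbb E[\sigma]\le n$. Then,
$$s^{3/2}\log M\le\frac32L\sqrt{\delta(n+1)}+K(1+\delta).\tag{17}$$

*Proof:* For every integer $T\ge1$,
$$\sum_{t=0}^{T-1}\mathbb P[\mathcal E_t]=\mathbb E[(T-\sigma)^+;\widetilde W=W]\ge sT-n.\tag{18}$$
By (14) and (15),
$$\mathbb P[\mathcal E_t]\log M\le\Gamma(t)+K(1+\delta).\tag{19}$$
By the Cauchy–Schwarz inequality,
$$\sum_{t=0}^{T-1}\Gamma(t)=L\sum_{u=1}^{T}(T-u)\sqrt{\Delta_u}\le L\sqrt{\frac{\delta T^3}3}.\tag{20}$$
Choose $T=\lfloor3n/s\rfloor+1$. Then, $sT-n\ge\frac23sT$ and $\frac T3\le\frac{n+1}s$. Combining (18)–(20) and dividing by $T$ gives
$$\frac23\,s\log M\le L\sqrt{\frac{\delta(n+1)}s}+K(1+\delta).$$
Multiplying by $\frac32\sqrt s$ proves (17). ∎

The last lemma bounds the time needed to make a tentative decision reliable. We split the transmission at a posterior threshold, as in [11]. The expected drift of the log-odds is the extrinsic Jensen–Shannon divergence of [17]. As in [18], we compare its stopped sum with a lower bound on the terminal value.

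**Lemma 4.** Suppose that $D_0<\infty$, $N\ge2$, and $0<\epsilon<1$. There exist a stopping time $\sigma\le\tau$ and an $\mathcal F_\sigma$-measurable estimate $\widetilde W$ with $\mathbb P[\widetilde W\ne W]\le\epsilon+\frac1N$ such that, for every integer $T\ge1$,
$$D_0\,\mathbb E[\tau-\sigma]\ge\Big(1-\epsilon-\frac NT\Big)\log\frac1\epsilon-\log(2MN)-K\big(1+\sqrt{\delta T}\big).\tag{21}$$

*Proof:* Let $\rho_m(t)=\mathbb P[W=m\mid\mathcal F_t]$. Let $\sigma$ be the minimum of $\tau$ and the first time at which $\max_m\rho_m(t)\ge1-\frac1N$. Let $\widetilde W$ maximize $\rho_m(\sigma)$. If the threshold has been reached at time $\sigma$, the conditional error probability of $\widetilde W$ is at most $\frac1N$. Otherwise, $\sigma=\tau$, and it is at most that of $\widehat W$. This proves the error bound.

Since $D_0<\infty$, every $P_x$ has full support. Hence, $\Lambda_t=\log\frac{\rho_W(t)}{1-\rho_W(t)}$ is finite. Bayes' rule gives
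$$\Lambda_t-\Lambda_{t-1}=\log\frac{P_{X_t}(Y_t)}{\overline P_t(Y_t)},$$
where $\overline P_t$ is the posterior mixture of the output laws of the messages other than $W$. These increments are bounded by $K$. Given $(W,\mathcal F_{t-1})$, their mean is $D(P_{X_t}\|\overline P_t)$, which by convexity is at most $D_0+K1\{X_t\ne0\}$.

Put $\nu=\min\{\tau,T\}$. The definition of $\sigma$ gives $\Lambda_{\min\{\sigma,T\}}\le\log N+K$. Summing the drift over $\sigma<t\le\nu$ and using (13), we obtain
$$\mathbb E[\Lambda_\nu]\le\log N+K+D_0\,\mathbb E[\tau-\sigma]+K\sqrt{\delta T}.\tag{22}$$

For a lower bound, let $W'$ be uniform on $[M]\setminus\{W\}$ and independent of all other variables given $W$. Given $\mathcal F_\nu$, it equals $m$ with probability $\frac{1-\rho_m(\nu)}{M-1}$. Thus, the divergence of the law of $(W,U,Y^\nu)$ from the law of $(W',U,Y^\nu)$ is $\mathbb E[\Lambda_\nu]+\log(M-1)$. Moreover,
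$$\mathbb P[\tau\le T,\widehat W=W]\ge1-\epsilon-\frac NT,\qquad\mathbb P[\tau\le T,\widehat W=W']\le\epsilon.$$
By (4), $\mathbb E[\Lambda_\nu]\ge(1-\epsilon-\frac NT)\log\frac1\epsilon-\log(2M)$. Combining this bound with (22) proves (21). ∎

## VI. Proof of Theorem 1

We prove the converse under (10). Lemma 3 applied to $(\tau,\widehat W)$ gives $\log M=O(\sqrt N)$.

Suppose first that $D_0<\infty$, and apply Lemma 4 with $T=\lceil N^{3/2}\rceil$. By (10), $\log\frac1{\epsilon_N}=O(N)$. Also, $\epsilon_N\log\frac1{\epsilon_N}\le1$. Therefore,
$$\mathbb E[\sigma]\le N'+O(N^{3/4}),\qquad\mathbb P[\widetilde W=W]\ge1-\epsilon_N-\frac1N.\tag{23}$$
If $D_0=\infty$, then (23) holds with $(\sigma,\widetilde W)=(\tau,\widehat W)$.

Applying Lemma 3 to $(\sigma,\widetilde W)$ gives
$$\Big(1-\epsilon_N-\frac1N\Big)^{3/2}\log M\le\frac32L\sqrt{\delta_N\big(N'+O(N^{3/4})\big)}+O(1).$$
Since $N'=\Theta(N)$ and $N\delta_N\to\infty$, this is the upper bound in (11). Appendix B proves the lower bound. ∎

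## VII. Proof of Theorem 2

We use two facts. First, let $G$ be a standard Gaussian vector independent of a random vector $X$. The Gaussian logarithmic Sobolev inequality [22] implies that, for $\theta\in[0,1]$,
$$D\big(P_{\theta X+\sqrt{1-\theta^2}G}\,\|\,P_G\big)\le\theta^2D(P_X\|P_G).$$
Finitely many increments of the process form a sufficient statistic in the definition of $\Psi$. Hence,
$$\Psi(\theta a,V)\le\theta^2\Psi(a,V).\tag{24}$$
Second, for any event $\mathcal G$ and any reference law $Q$,
$$\mathbb P[\mathcal G]\,D(P_{X|\mathcal G}\|Q)\le D(P_X\|Q)+I(1_{\mathcal G};X)\le D(P_X\|Q)+h_{\rm b}(\mathbb P[\mathcal G]).\tag{25}$$

*Converse.* Take $(\sigma,\widetilde W)$ from (23). Then, $\mathbb P[\widetilde W=W]\to1$ and $\mathbb E[\sigma]\le n$ for some $n=N'+o(N)$. Suppose that
$$\frac{\log M}{L\sqrt{n/2}}\to a_0>0$$
along a subsequence. The limit is finite by Lemma 3. It suffices to show that $a_0\le g(\delta)\sqrt{2\delta}$.

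We first choose the warden's statistic. Let $\varphi=(Q_{p^*}/Q_0-1)/\sqrt{\chi^*}$, which has mean zero and variance one under $Q_0$. Let $\mu(x)$ be its mean under $Q_x$. By (5) and homogeneity, the function
$$w\mapsto\frac L{\sqrt2}\Big\|\sum_{x\ne0}w(x)\Big(\frac{Q_x}{Q_0}-1\Big)\Big\|_{L^2(Q_0)}-\sum_{x\ne0}w(x)d(x)$$
is non-negative on non-negative vectors and vanishes at $p^*$. Its derivative at $p^*$ in each positive coordinate direction is therefore non-negative. That is,
$$\mu(x)\ge\frac{\sqrt2\,d(x)}L\quad\text{for every }x,\tag{26}$$
where both sides vanish for $x=0$.

Next, we pass to a Gaussian limit. Fix $\eta\in(0,\frac14)$ with $1/\eta$ an integer. Put $r=\eta^{-2}$ and $a=(1-\eta)a_0$. Divide the first $r\lceil\eta n\rceil$ channel uses into $r$ consecutive cells of equal length. Define
$$\xi_i=\frac1{\sqrt n}\sum_{t\in\text{cell }i}\mu(X_t)\ge0,\qquad\zeta_i=\frac1{\sqrt n}\sum_{t\in\text{cell }i}\varphi(Z_t).$$
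By (13), each $\xi_i$ has bounded mean, and the fraction of nonzero inputs in the cells tends to zero in probability. Because the channel is a product, the $Z_t$ are independent with laws $Q_{X_t}$ given $(U,W,Y^\infty)$. The central limit theorem under this conditioning shows that, along a further subsequence,
$$(\xi,\ \sigma/n,\ \zeta-\xi)\ \Rightarrow\ (\bar\xi,\ \bar\sigma,\ \sqrt\eta\,G),$$
where $G$ is standard Gaussian in $\mathbb R^r$ and independent of $(\bar\xi,\bar\sigma)$.

Under silence, $\zeta\Rightarrow\sqrt\eta\,G$. Data processing, lower semicontinuity of the divergence, and Fatou's lemma give
$$D\big(P_{\bar\xi+\sqrt\eta G}\,\|\,P_{\sqrt\eta G}\big)\le\delta,\qquad\mathbb E[\bar\sigma]\le1.\tag{27}$$
For each $i\le r$, apply (16) at the end of cell $i$ and use (26). This shows that $\mathbb P[\sigma/n<i\eta,\ \xi_1+\dots+\xi_i<a]\to0$. Since this event corresponds to an open set, almost surely
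$$\bar\sigma<i\eta\ \Longrightarrow\ \bar\xi_1+\dots+\bar\xi_i\ge a.\tag{28}$$

Finally, we turn $\bar\xi$ into a random profile. Let $\mathcal G=\{\bar\sigma<1/\eta,\ |\bar\xi|\le b\}$, where $b$ is so large that $\mathbb P[\mathcal G^{\rm c}]\le2\eta$. On $\mathcal G$, round each $\bar\xi_i$ up to a point $\xi_i'$ of a finite grid. Let $V=\xi'_i/(a\eta)$ on $((i-1)\eta,i\eta]$ for $i\le r$, and let $V=0$ afterwards. On $\mathcal G^{\rm c}$, let $V=1_{(0,1]}$.

By (28), $V$ is a random profile with $c(V)\le\bar\sigma+\eta$ on $\mathcal G$. Thus, $\mathbb E[c(V)]\le1+3\eta$. Since $\bar\xi$ is bounded on $\mathcal G$, dominated convergence shows that a fine enough grid changes the divergence conditioned on $\mathcal G$ by at most $\eta$. Convexity, (25), and (27) then give
$$\Psi(a,V)\le\delta+h_{\rm b}(2\eta)+\eta+\eta a^2=:\delta'.$$
By (24), the pair $(a\sqrt{\delta/\delta'},V)$ is admissible in (7). Therefore,
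$$g(\delta)\sqrt{2\delta}\ge(1-\eta)\,a_0\sqrt{\frac{\delta}{\delta'(1+3\eta)}}.$$
Letting $\eta\to0$ proves the converse. Appendix B proves the matching lower bound.

*Properties of $g$.* Inequality (24) shows that $g$ is non-increasing. The profile $V=1_{(0,1]}$ has $\Psi(a,V)=a^2/2$, so $g\ge1$. Now apply (11) and (12) to any product channel with $\epsilon_N=1/N$. The upper bound in Theorem 1 gives $g\le\frac32$. Letting $\delta_N$ vanish sufficiently slowly gives $g(\delta)\to\frac32$ as $\delta\to0$.

For the other limit, let $\mathbb E[c(V)]=1$ and keep $\eta$ and $r$ as above. Put $v_i=\eta^{-1/2}\int_{(i-1)\eta}^{i\eta}V$ for $i\le r$. If $c(V)\le1/\eta$, the Cauchy–Schwarz inequality gives $|v|^2\ge\frac1{c(V)+\eta}$. Hence, $|v|^2\ge\frac1{c(V)+\eta}-\eta$ in all cases, and Jensen's inequality gives $\mathbb E|v|^2\ge\frac1{1+\eta}-\eta$. The variational formula for the divergence, with the test function $\frac{1-\eta}2|x|^2$, yields
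$$\Psi(a,V)\ge D(P_{av+G}\|P_G)\ge\frac{(1-\eta)a^2}2\Big(\frac1{1+\eta}-\eta\Big)-\frac r2\log\frac1\eta.$$
Letting $\delta\to\infty$ and then $\eta\to0$ shows that $g(\delta)\to1$. ∎

## VIII. Proof of Theorem 3

We examine when the proof of Lemma 3 is tight. Use $(\sigma,\widetilde W)=(\tau,\widehat W)$, and put $s=1-\epsilon$ and $T=\lfloor3N/s\rfloor+1$. Let $s_N=\mathbb P[\widehat W=W]\ge s-o(1)$. Equations (18)–(20) give
$$(s_NT-N)\log M\le\sum_{t=0}^{T-1}\mathbb P[\mathcal E_t]\log M\le\sum_{t=0}^{T-1}\Gamma(t)+O(N)\le L\sqrt{\frac{\delta_NT^3}3}+O(N).\tag{29}$$
By the assumption on $\log M$, the last expression is $(2+o(1))N\log M$. The first expression is at least $(2-o(1))N\log M$. Hence, all four expressions are asymptotically equal, and $s_N\to s$.

The vector $(\sqrt{\Delta_u/\delta_N})_{u\le T}$ has norm at most one. By (29), its inner product with the unit vector proportional to $(T-u)_{u\le T}$ tends to one. The Euclidean distance between these vectors therefore tends to zero. Taking partial sums and using the Cauchy–Schwarz inequality gives, uniformly in $t\le T$,
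$$\frac{\Gamma(t)}{\log M}=s\Big(\frac{2t}T-\frac{t^2}{T^2}\Big)+o(1).\tag{30}$$

By (19), $\mathbb P[\mathcal E_t]\le\Gamma(t)/\log M+o(1)$. By (29), the two sides have the same average over $t<T$, up to $o(1)$. Thus, the average of their absolute difference tends to zero. Since $\mathbb P[\mathcal E_t]$ is non-decreasing in $t$ and the limit in (30) is continuous,
$$\mathbb P[\mathcal E_{t_x}]\to s(2x-x^2),\qquad0<x<1.\tag{31}$$
This is the triangular law, whose mean is $\frac13$. Fatou's lemma now gives $\mathbb E[\tau;\widehat W=W]\ge(1-o(1))sT/3=N-o(N)$. Since $\mathbb E[\tau]\le N$, part (a) follows.

For part (b), let $t=t_x$. The events $\{\tau>t\}$ and $\mathcal E_t$ are disjoint. By (14) and (16),
$$\mathbb E[A_t;\tau>t]\le\mathbb E[A_t]-\mathbb E[A_t;\mathcal E_t]\le\Gamma(t)-\mathbb P[\mathcal E_t]\log M+o(\log M).$$
The right-hand side is $o(\log M)$ by (30) and (31). ∎

## IX. Proof of Theorem 4

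Let $P^*(k,M)$ be the least average error probability of a length-$k$ feedback code with $M$ messages over the BSC, with no covertness constraint. We use the zero-rate theorem of Berlekamp [19]; see [20] for achievability and [21] for a further proof of the converse. It states that
$$-\frac1k\log P^*(k,M_k)\to E_{\rm B}\qquad\text{whenever }M_k\to\infty\text{ and }\log M_k=o(k).\tag{32}$$

*Converse.* By (14) and (15), $\log M=O(\sqrt N)$. Fix $\theta\in(1-E/E_{\rm B},1)$ and $\eta\in(0,1)$, and let $t=\lceil\theta N\rceil$. Suppose that $(1-\eta)\log M\ge L\sqrt{\delta_Nt}$ for infinitely many $N$.

For these $N$, (14) and (15) give $H(W\mid U,Y^t)\ge\eta\log M-O(1)$. The entropy of the posterior never exceeds $\log M$. Hence, for large $N$, the posterior at time $t$ has entropy at least $\frac\eta2\log M$ with probability at least $\frac\eta3$.

Fix such a posterior, and let $\mathcal A$ be the set of messages with posterior probability at least $M^{-2}$. The other messages have total probability at most $1/M$, so the entropy is at most $\log|\mathcal A|+2$. Thus, $|\mathcal A|\ge M':=\lceil M^{\eta/3}\rceil$ for large $N$. Restricted to $M'$ messages of $\mathcal A$, the remaining $N-t$ channel uses form a feedback code. By (32),
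$$\mathbb P[\widehat W\ne W]\ge\frac\eta3\,M^{-2}P^*(N-t,M')=e^{-(1-\theta)E_{\rm B}N+o(N)}.$$
This exceeds $e^{-EN}$ for large $N$, which is a contradiction. Letting $\eta\to0$ and $\theta\downarrow1-E/E_{\rm B}$ proves the converse.

*Achievability.* Fix $\theta\in(0,1-E/E_{\rm B})$. Use the communication phase of Appendix A with $V=1_{(0,1]}$, $n=\lfloor\theta N\rfloor$, $a^2=2(1-\eta)\delta_N$, and $s=1$. By (6), its nominal divergence is $(1-\eta+o(1))\delta_N$. Its message size satisfies
$$\log M=(1-2\eta+o(1))L\sqrt{(1-\eta)\delta_Nn}.$$
Through feedback, both terminals know the tentative decision $\widetilde W$.

In the remaining $N-n$ uses, the transmitter sends the correction $J=W-\widetilde W\bmod M$. Let $f'_t$ be the encoders of an optimal feedback code for the messages $0,\dots,M-1$. With time counted from the start of this phase, the terminals use
$$X_t=f'_t(J,Y'^{\,t-1})\oplus f'_t(0,Y'^{\,t-1}),\qquad Y'_t=Y_t\oplus f'_t(0,Y'^{\,t-1}).$$
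The sequence $Y'$ has the law of the output of the original code. The correction is therefore decoded with error probability at most $M\,P^*(N-n,M)$, which is below $e^{-EN}$ for large $N$ by (32).

If $J=0$, the transmitter is silent throughout the second phase. By (33) and Lemma 5 with $\mathcal B=\{\widetilde W\ne W\}$, this phase adds $o(\delta_N)$ to the divergence. Letting $\eta\to0$ and $\theta\uparrow1-E/E_{\rm B}$ completes the proof. ∎

## X. Conclusion

We have determined the capacity and the reliability function of covert VLF codes over DMCs in the square-root regime. A decoding time hidden from the warden increases the covert capacity by the factor $\frac32$, and the full gain requires a triangular decoding-time law. Confirmation by silence consumes time but almost none of the covertness budget. The error exponent is therefore linear in the time left after communication, and hence quadratic in the throughput.

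Several questions remain. We have no closed form for $g(\delta)$, and Theorem 2 does not cover correlated noises at the receiver and the warden. The fixed-length exponent is determined only for the BSC. We also do not optimize the key length or treat a feedback link that the warden can observe.

## Appendix A: The Code Construction

The construction combines a secret transmission time [14], [15], Yamamoto–Itoh confirmation [10] with a rarely used reject signal [13], and stopping at time zero [12].

Fix a small $\eta>0$ and a random profile $V$ with $\mathbb E[c(V)]=1$. Let $n=\Theta(N)$ and $a=\Theta(\sqrt{\delta_N})$, where $\delta_N$ satisfies the last two conditions in (10). Implied constants in the appendices may depend on these choices. Put
$$I=aL\sqrt{n/2},\qquad M=\big\lfloor e^{(1-2\eta)I}\big\rfloor.$$

*Communication phase.* The key selects $V$ and then $M$ independent codewords. Symbol $t$ of each codeword is drawn independently. It is drawn from $p^*$ with probability
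$$\alpha_t=\frac{a\,V(t/n)}{\sqrt{n\chi^*}},$$
and it is $0$ otherwise. The transmitter sends codeword $W$.

At time $t_V=\lceil n\,c(V)\rceil$, the receiver gives each codeword $x$ the score
$$\sum_{t\le t_V}\log\frac{P_{x_t}(Y_t)}{P_0(Y_t)}.$$
The tentative decision $\widetilde W$ is the first message with score at least $(1-\eta)I$, or message $1$ if there is none.

Condition on $V$. The true score is a sum of independent bounded terms. Its mean is $d(p^*)\sum_{t\le t_V}\alpha_t=I(1+O(1/n))$, and its variance is $O(I)$. By Bernstein's inequality, it falls below the threshold with probability $e^{-\Omega(I)}$.

A wrong codeword is independent of the output. Its score $S'$ therefore satisfies $\mathbb E[e^{S'}]\le\prod_t(1+K\alpha_t^2)=O(1)$. Markov's inequality and the union bound give
$$\mathbb P[\widetilde W\ne W]\le e^{-\Omega(I)}+O(e^{-\eta I})=o(N^{-3}).\tag{33}$$
The last step uses $I=\Theta(\sqrt{N\delta_N})$ and $N\delta_N/\log^2N\to\infty$.

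*Covertness.* For a parameter $s\in(0,1]$, the *nominal* transmitter stays silent forever with probability $1-s$, as decided by the key. Otherwise, it sends its entire codeword. Let $\widetilde Z$ be the resulting output at the warden. Define the *nominal divergence* by $\widetilde D=\sup_kD(P_{\widetilde Z^k}\|Q_0^k)$. The following lemma bounds the cost of rare departures from the nominal inputs.

**Lemma 5.** Let $\mathcal B$ be an event determined by $(U,W,Y^\tau)$. Suppose that the inputs of a code equal the nominal inputs outside $\mathcal B$, and that on $\mathcal B$ the transmitter is silent after $\tau$. Then,
$$\sup_kD(P_{Z^k}\|Q_0^k)\le\widetilde D+h_{\rm b}(\mathbb P[\mathcal B])+K\,\mathbb E[\tau;\mathcal B].$$

*Proof:* Use the same channel noise for both transmitters, so that $Z=\widetilde Z$ outside $\mathcal B$. By convexity,
$$D(P_{Z^k}\|Q_0^k)\le\mathbb P[\mathcal B^{\rm c}]\,D(P_{\widetilde Z^k|\mathcal B^{\rm c}}\|Q_0^k)+\sum_t\mathbb P[\mathcal B,\tau=t]\,D(P_{Z^k|\mathcal B,\tau=t}\|Q_0^k).$$
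The first term is at most $\widetilde D+h_{\rm b}(\mathbb P[\mathcal B])$ by (25). Given $\mathcal B$ and $\tau=t$, the outputs after time $t$ are independent of the past and i.i.d. with law $Q_0$. Hence, the divergence in the $t$th summand is at most $t\log\frac1{\min_zQ_0(z)}$. ∎

*The variable-length code.* Assume (10), and take $3\eta<\liminf N'/N$. Set
$$s=1-\epsilon_N+\frac{\epsilon_N}N,\qquad n=\frac{N'-3\eta N}s,\qquad m=\big\lceil(1+\eta)(N-N')+\eta N\big\rceil.\tag{34}$$
With probability $1-s$, the code stops at time zero and the transmitter stays silent. Otherwise, it runs independent rounds with fresh key until the receiver accepts.

A round consists of the communication phase followed by $m$ confirmation uses. If $\widetilde W=W$, the transmitter continues its codeword during these uses. If $\widetilde W\ne W$, it sends $x^*$ in all of them. The receiver accepts, and outputs $\widetilde W$, if the confirmation outputs satisfy
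$$\sum_t\log\frac{P_0(Y_t)}{P_{x^*}(Y_t)}\ge\frac{mD_0}{1+\eta}.\tag{35}$$
When $D_0=\infty$, this means that some output is impossible under $x^*$.

Let $\mathcal B$ be the event that the first round takes place and is either wrong or rejected. If the first round is correct and accepted, the transmitter finishes its codeword after $\tau$. In every other case, it is silent after $\tau$.

We check the three constraints in (8).

1. *Error probability.* If $D_0=\infty$, a wrong decision is never accepted. Otherwise, Markov's inequality and (34) show that it is accepted with probability at most $e^{-mD_0/(1+\eta)}\le\epsilon_Ne^{-\Omega(N)}$. A correct decision is rejected with probability $e^{-\Omega(N)}$. This follows from $\alpha_t=O(N^{-1/2})$, by Hoeffding's inequality when $D_0<\infty$ and directly when $D_0=\infty$. By (33), each round is therefore correct and accepted with probability at least $1-N^{-3}$ for large $N$. The expected number of rounds is at most $2$, so the error probability is at most $1-s+2\epsilon_Ne^{-\Omega(N)}\le\epsilon_N$.

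2. *Decoding time.* A round has mean length at most $n+1+m$, and $m\le N-N'+2\eta N+1$. Wald's identity gives, for large $N$,
$$\mathbb E[\tau]\le\frac{s(n+1+m)}{1-N^{-3}}\le\frac{N-\eta N+2}{1-N^{-3}}\le N.$$

3. *Covertness.* Every round has length $O(N)$. Hence, $\mathbb P[\mathcal B]\le N^{-3}$ and $\mathbb E[\tau;\mathcal B]=O(N^{-2})$. By Lemma 5, the divergence is at most $\widetilde D+o(\delta_N)$.

Consequently, whenever $\limsup\widetilde D/\delta_N<1$,
$$\log M^*(N,\epsilon_N,\delta_N)\ge(1-2\eta-o(1))\,aL\sqrt{\frac{N'-3\eta N}{2s}}.\tag{36}$$

## Appendix B: Proofs of the Achievability Bounds in Theorems 1 and 2

It remains to choose $a$ and $V$ and to evaluate $\widetilde D$.

*Theorem 1.* Fix an integer $r\ge1$, and let $w=\frac3{r+2}$. Choose a slot $J\in[r]$ with probabilities
$$\pi_j=\frac{2(r+1-j)}{r(r+1)},$$
and let $V=\frac1w1_{((J-1)w,Jw]}$. Direct summation gives
$$\mathbb E[c(V)]=w\,\frac{r+2}3=1,\qquad\sum_j\pi_j^2=\frac{2(2r+1)}{3r(r+1)}\le\frac4{3r}.$$
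This profile vanishes after its completion time, so a correct decision is confirmed by silence. Set
$$a^2=\frac92\cdot\frac r{r+2}\cdot\frac{(1-\eta)\delta_N}{s^2}.$$

Write $J=0$ when the code stops at time zero. Let $\alpha=a/(w\sqrt{n\chi^*})$ be the probability of a nonzero symbol within the chosen slot. For a time $t$ in slot $j$, put $b_t=\mathbb P[J=j\mid\widetilde Z^{t-1}]$. Given $\widetilde Z^{t-1}$, the output $\widetilde Z_t$ has law $(1-\alpha b_t)Q_0+\alpha b_tQ_{p^*}$. The chain rule and (6) give
$$\widetilde D\le(1+O(\alpha))\,\frac{\alpha^2\chi^*}2\sum_t\mathbb E[b_t^2].$$

We have $\mathbb E[b_t]=s\pi_j$. Given $J$, the divergence of $\widetilde Z$ from silence is $O(n\alpha^2)=O(\delta_N)$. Pinsker's inequality therefore gives
$$2\,\mathrm{Var}(b_t)\le I(J;\widetilde Z^{t-1})=O(\delta_N)\to0.$$
Each slot contains $nw+O(1)$ channel uses. Hence,
$$\widetilde D\le(1+o(1))\,\frac{a^2s^2}{2w}\sum_j\pi_j^2\le(1+o(1))\,\frac29\,a^2s^2\,\frac{r+2}r=(1-\eta+o(1))\delta_N.$$
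Substituting $a$ into (36) gives
$$\log M^*(N,\epsilon_N,\delta_N)\ge(1-2\eta-o(1))\,\frac{3L}{2s^{3/2}}\sqrt{\frac{r(1-\eta)}{r+2}\,\delta_N(N'-3\eta N)}.$$
Since $s=1-\epsilon_N+o(1)$, letting $\eta\to0$ and $r\to\infty$ proves the lower bound in (11).

For fixed $\epsilon\in(0,1)$, the receiver may instead stop and output the first tentative decision. By (33), the error probability is then at most $1-s+N^{-3}\le\epsilon$ for large $N$. This code uses no feedback.

*Theorem 2.* Take any $a>0$ and $V$ with $\mathbb E[c(V)]=1$ and $\Psi(a,V)<\delta$. Let $h=Q_{p^*}/Q_0-1$, and let $\alpha_t(v)$ be the value of $\alpha_t$ when $V=v$. The likelihood ratio of the nominal output to silence is
$$\ell_N=1-s+s\sum_v\mathbb P[V=v]\prod_t\big(1+\alpha_t(v)h(Z_t)\big),$$
and $s\to1$.

Under silence, the logarithm of the product for $v$ equals
$$\sum_t\alpha_t(v)h(Z_t)-\frac12\sum_t\alpha_t(v)^2h(Z_t)^2+O(n^{-1/2}).$$
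By the central limit theorem and the law of large numbers, these variables converge jointly in distribution to $a\int v\,dB-\frac{a^2}2\int v^2$. By the Cameron–Martin formula, $\ell_N$ therefore converges in distribution to the likelihood ratio that defines $\Psi(a,V)$.

The second moment of $\ell_N$ under silence is at most $\max_v\prod_t(1+\alpha_t(v)^2\chi^*)=O(1)$. Thus, $\ell_N\log\ell_N$ is uniformly integrable, and $\widetilde D\to\Psi(a,V)<\delta$.

Equation (36) now applies. By (7) and (24), the supremum of the admissible values of $a$ is $g(\delta)\sqrt{2\delta}$. Letting $\eta\to0$ proves the lower bound in (12). ∎
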